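# Gyrotropic Percolation at the Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spiral (gyrotropic) percolation on the square lattice is treated rigorously for any strength of the gyrotropy. We prove that, at the threshold, the probability of crossing a rectangle of any given shape stays away from 0 and 1 on all large scales. It follows that the transition is sharp and continuous, and that the correlation length is bounded on both sides by powers with finite exponents greater than one. The bond threshold is proved to be higher than the isotropic one.

Gyrotropic percolation was introduced by Dorogovtsev [1]. He estimated the bond threshold as $0.69\pm0.03$. From a six-bond cluster on a hierarchical lattice he found a correlation length exponent $\nu$ equal to $1.225$ times the ordinary one. Ray, Santra and Bose [2,3] studied the site problem numerically and obtained a threshold near $0.712$ and $\nu\approx1.116$. These works assume a continuous transition with power laws. To our knowledge this has not been proved.

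In ordinary planar percolation such facts follow from the crossing estimates of Russo, Seymour and Welsh [4]. These have been extended to dependent planar models [5], to slabs [6] and to oriented percolation [7]. Continuity and power-law decay were recently obtained for undirected percolation in all dimensions [8]. None of these results covers spiral paths, which are directed, may cross without joining, and have no mirror symmetry.

Our method is a recursion for the number of separated crossings. It borrows two ideas. One, due to Bollobás and Riordan [9], is that crossings which cannot be glued must be very crooked. The other is the compactness argument for curves of Aizenman and Burchard [10].

In a strong magnetic field a hopping electron turns more readily to one side than to the other. Let the bonds of $\mathbb Z^2\subset\mathbb C$ (in the site problem, the sites) be unbroken independently with probability $u$. A particle may go straight or turn left, and it never reverses its last move. Each directed bond independently carries, with probability $r$, a permit to turn right at its end. Thus $r=0$ is the model of [1–3], and $r=1$ is ordinary percolation. A bond may be used in both directions.

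We draw the motion as left-hand traffic. A *cell* is a closed unit square centred at a site. The *node* of a directed bond is its midpoint shifted by $1/4$ to the left. A *step* is the segment from a node entering a cell to a node leaving it, reversal excluded. A step is *open* if its two bonds (or its site) are unbroken and, for a right turn, the permit is present. A *path* is a polygonal curve made of consecutive open steps. The law $\mathbb P_u$ is invariant under lattice translations and quarter turns.

Let $\pi_u(R)$ be the probability that a path from a given node reaches distance $R$. Put
$$
\theta(u)=\lim_{R\to\infty}\pi_u(R),\qquad u_c=\sup\{u:\theta(u)=0\},\qquad \frac1{\xi(u)}=\liminf_{R\to\infty}\frac{-\ln\pi_u(R)}R .
$$
A *gate* is a closed parallelogram with one side marked as the entrance and the opposite side as the exit. A curve *passes* the gate if it has a subarc, a *passage*, running inside the gate from entrance to exit. Positive constants $c,C,\dots$ never depend on $r$.

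**Theorem 1.** *In the bond problem, $\frac12+2^{-42}(1-r)\le u_c\le 1/(2r^2)$.*

The main result is the following. It holds for both the bond and the site problem, as does Theorem 3.

**Theorem 2.** *For every gate $Q$ there are $c,t_0>0$ such that, for all $r\in[0,1]$ and $t\ge t_0$,*
$$
c\le \mathbb P_{u_c}(\text{some path passes } tQ)\le 1-c .
$$

**Theorem 3.** *There is $\alpha\in(0,1)$ such that, for all $r\in[0,1]$,*
$$
cR^{-1}\le\pi_{u_c}(R)\le CR^{-\alpha}\qquad(R\ge1),\tag{1}
$$
$$
c\,(u_c-u)^{-2/(2-\alpha)}\le\xi(u)\le C\,(u_c-u)^{-1/\alpha}\qquad(0<u_c-u<c),\tag{2}
$$
$$
\theta(u)\le C\,(u-u_c)^{2\alpha/(2-\alpha)}\qquad(u\ge u_c).\tag{3}
$$

In particular $\theta(u_c)=0$, and $1<\nu<\infty$ if the exponent $\nu$ exists.

We use the following standard facts [11,12].

- Ordinary bond percolation on $\mathbb Z^2$ has threshold $1/2$ and no infinite cluster there. The site threshold is at least $1/2$. Hence $u_c\ge1/2$.
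- Two increasing events, or two decreasing events, are positively correlated (Harris).
- An increasing event $G$ occurs on $k$ disjoint sets of variables with probability at most $\mathbb P(G)^k$ (BK).
- A site process on $\mathbb Z^2$ with a given finite range of dependence percolates once its density is close enough to 1.

Let us first estimate the threshold. We replace small blocks one at a time, in the manner of McDiarmid and Wierman [13]. For other strict inequalities caused by forbidden patterns, see [14].

*Proof of Theorem 1.* A bond is unbroken and carries both permits with probability $ur^2$. Any self-avoiding walk on such bonds can be followed, which gives the upper bound.

For the lower bound, tile the plane by translates of the diamond $|x|+|y|\le3$. Every bond belongs to one diamond, and a diamond has 36 bonds. Call its boundary sites *terminals* and its other sites *inner*. Its *free relation* consists of the ordered pairs of distinct terminals joined by unbroken bonds through inner sites. Its *spiral relation* consists of the pairs for which this can be done obeying the turning rule at the inner sites. Different diamonds have independent relations.

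An unbounded path gives, for every $R$, a chain of spirally related pairs from the terminals of the starting diamond to a terminal at distance at least $R$. Let $u=\frac12+2^{-42}(1-r)$. We show that the probability of such a chain does not decrease when, in one diamond, the spiral relation at density $u$ is replaced by the free relation at density $1/2$. Replacing finitely many diamonds in turn and letting $R\to\infty$ then gives $\theta(u)=0$.

Fix the relations of the other diamonds. Let $I$ be the set of terminals of our diamond that can be reached without it. Let $I'$ be the set of those from which the target can be reached without it. If the diamond matters at all, these sets are nonempty and disjoint. Take $a\in I$ and $b\in I'$.

There is a self-avoiding walk from $a$ to $b$ through inner sites that contains a right turn. To construct it, join $a$ and $b$ disjointly to two different sites of the ring of eight sites around the centre. Up to symmetry, $(3,0)$ is led through $(2,0)$ to $(1,0)$, and $(2,1)$ is led directly to $(1,1)$. If the other terminal is $(1,2)$, lead $(2,1)$ through $(2,0)$ to $(1,0)$ instead. Now follow the longer arc of the ring. Up to symmetry and reversal it contains $(1,-1),(1,0),(1,1),(0,1)$. Replacing $(1,1)$ by $(0,0)$ produces both a left and a right turn.

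Let $U$ be the event that the free relation completes a chain. The spiral relation can complete one only on $U$. Suppose that exactly the bonds of our walk are unbroken and that the permit for its right turn is absent. Then $U$ occurs, but the spiral relation contains no pair starting in $I$. So the spiral relation succeeds with probability at most
$$
\mathbb P_u(U)-(1-r)(1-u)^{36}\le \mathbb P_{1/2}(U)+36\,(u-\tfrac12)-(1-r)(1-u)^{36}\le\mathbb P_{1/2}(U).\qquad\square
$$

We turn to Theorem 2, beginning with the one kind of gluing that spiral paths allow. The eight nodes of a cell form a convex octagon. Seen from an entering node, the leaving nodes follow counterclockwise in the order back, right, straight, left. Two steps without a common node can meet only by crossing transversally inside a cell. If $(b,b')$ crosses $(a,a')$ from right to left, the counterclockwise order is $a,b,a',b'$. Then $(a,b')$ is a straight step or a left turn. Therefore:

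(S) *If an open step $(b,b')$ crosses an open step $(a,a')$ from right to left, then $(a,b')$ is an open step.*

Say that a gate $P$ *cuts* a gate $Q$ if the following holds in some positively oriented affine coordinates. The gate $Q=[a_1,a_2]\times[b_1,b_2]$ is directed along the first axis, the gate $P=[a_1',a_2']\times[b_1',b_2']$ is directed along the second, and
$$
a_1<a_1'<a_2'<a_2,\qquad b_1'<b_1<b_2<b_2' .
$$

**Lemma 1.** *Let $P$ cut $Q$, let a path $\gamma$ pass $Q$, and let a path $\gamma'$ pass $P$. Then the passages have a common point at which one can switch from $\gamma$ to $\gamma'$. That is, the last node of $\gamma$ at or before this point equals, or is joined by an open step to, the first node of $\gamma'$ at or after it.*

*Proof.* This is clear if the passages meet at a node or in a common step. Otherwise they meet only in transversal crossings. The ends of each passage lie outside the other gate. So straightening each passage inside its own gate preserves the signed number of crossings, and this number is 1. Hence $\gamma'$ crosses $\gamma$ somewhere from right to left, and (S) applies. $\square$

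Thus only left turns can be glued, on any scale. A particle can nevertheless travel in any direction along a slowly drifting orbit.

Call a pair of gates $L=(P,Q)$ a *link* if $\rho P+y$ cuts $Q$ for some $\rho\in\{i,-i\}$ and $y\in\mathbb C$. A curve *passes* $L$ if it makes a passage of $P$ and afterwards a passage of $Q$. Let $\Lambda_n=[-2n,2n]^2$, and let $G_n(L)$ be the event that some path in $\Lambda_n$ passes $nL$.

**Lemma 2.** *For every link $L$ there are $\varepsilon,K,\delta_L>0$ with the following properties for $n\ge4/\varepsilon$ and $m=\lfloor\varepsilon n/2\rfloor$.*

*(a) There is an increasing event $O$, determined within distance $Kn$ of the origin, with $\mathbb P_u(O)\ge\mathbb P_u(G_n(L))^4$. If $z_0,z_1,\dots$ is a finite or infinite nearest-neighbour walk in $m\mathbb Z^2$ and all translates $O+z_k$ occur, then there is a path made of consecutive pieces, the $k$th of which lies within distance $Kn$ of $z_k$.*

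*(b) For $u\le u_c$,*
$$
\mathbb P_u(G_n(L))\le1-\delta_L.\tag{4}
$$

*Proof.* Choose $\varepsilon$ so that, whenever $|y'-y|\le\varepsilon$, the gate $\rho P+y'$ cuts $Q$ and its exit is at distance at least $\varepsilon$ from $Q$. Let $x\in\mathbb Z^2$ be nearest to $ny$, and put $T(w)=\rho w+x$. This is a symmetry of the model, and $T^4$ is the identity. Let $O$ be the intersection of the images of $G_n(L)$ under $T^0,\dots,T^3$. Harris' inequality gives the bound on its probability.

For $j=0,1,2$, the gate $z+T^{j+1}(nP)$ cuts $z+T^j(nQ)$. Moreover, for $d\in\{\pm1,\pm i\}$,
$$
z+md+nP=z+T^3\big(T(nP)+\rho md\big),
$$
and this gate cuts $z+T^3(nQ)$ by the choice of $m$. So Lemma 1 lets us run through the four paths at $z$ and then switch to the first path at any neighbour $z+md$.

The switches occur in the right order. We enter each path during its $P$-passage, at distance at least $\varepsilon n\ge4$ from the end of that passage. We leave it during its later $Q$-passage. Steps are shorter than 2, so a node lies between the two switching points. This proves (a).

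The events $O+z$ on $m\mathbb Z^2$ have a range of dependence bounded in terms of $L$ alone. If (4) failed for a small enough $\delta_L$, they would percolate, and (a) would give $\theta(u)>0$. This proves (4) for $u<u_c$, and at $u_c$ by continuity in $u$. $\square$

The rectangles $P=[-\frac32,-\frac12]\times[-\frac1{10},\frac1{10}]$ and $Q=P+2$, both directed to the right, form a link. At $u=1$ a straight path passes it for large $n$. Hence (4) shows that $u_c<1$ for $r=0$. By monotonicity, $u_c$ is bounded away from 1 uniformly in $r$.

The next two lemmas are deterministic. They show that a curve can avoid all links only by being extremely crooked. (For a related notion of crossing of convex sets, due to Fejes Tóth, see [15].)

**Lemma 3.** *For every nonconstant continuous curve $\gamma$ there is a link with rational vertices that is passed by all curves uniformly close enough to $\gamma$.*

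*Proof.* For an arc $A$ and a real linear function $f$ on the plane, let $w_A(f)$ be the length of the interval $f(A)$. Its maximum over $f$ of unit norm is the diameter of $A$.

Take three consecutive nonconstant subarcs of $\gamma$, and a number $s>0$ smaller than their diameters. For $0<\sigma\le s$, let $A_j(\sigma)$ be the $j$th subarc stopped when its diameter first equals $\sigma$. Its width function is continuous from the left in $\sigma$.

We claim that for some $j<k$ and some $A=A_j(\sigma)$, $B=A_k(\sigma')$, neither of the functions $w_{iA}$, $w_B$ dominates the other. Suppose not. Comparing maxima gives, for $\sigma<s$ and $j<k$,
$$
w_{iA_j(\sigma)}\le w_{A_k(s)},\qquad w_{A_k(\sigma)}\le w_{iA_j(s)} .
$$
Let $\sigma\uparrow s$ and write $A_j=A_j(s)$. Then $w_{iA_j}=w_{A_k}$ for all $j<k$. In particular $w_{iA_1}=w_{A_3}=w_{iA_2}$, so that $w_{A_1}=w_{A_2}=w_{iA_1}$.

Thus $A_1$ has width $s$ in two perpendicular directions, and so it has two perpendicular chords of length $s$. By the stopping rule, every chord of length $s$ ends at the final point of $A_1$. The other two ends are then at distance $\sqrt2\,s>s$, a contradiction.

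We therefore have $f,g$ with $w_B(f)>w_{iA}(f)$ and $w_B(g)<w_{iA}(g)$. They are linearly independent and may be taken rational. Choose the sign of $f$ so that $B$ runs from a minimum of $f$ to a maximum. Choose the sign of $g$ so that $(f,g)$ is positively oriented. Choose $\rho=\pm i$ so that $\rho A$ runs from a minimum of $g$ to a maximum.

In the coordinates $(f,g)$, let $Q$ be the bounding rectangle of $B$, slightly shortened in $f$, slightly widened in $g$, and directed along $f$. Let $P'$ be the bounding rectangle of $\rho A$, slightly widened in $f$, slightly shortened in $g$, and directed along $g$. Make these changes at both ends and take the vertices rational.

Then $P'$ is narrower and taller than $Q$, so a translate of it cuts $Q$. Hence $(\rho^{-1}P',Q)$ is a link. Because of the margins, all curves close to $\gamma$ pass it. $\square$

**Lemma 4.** *Given positive integers $\Phi_1,\Phi_2,\dots$, there are an integer $J$ and a finite set $\mathcal L$ of links with the following property. Every curve in $\Lambda_1$ of diameter at least 1 either passes a link of $\mathcal L$ or, for some $j\le J$, has $\Phi_j$ subarcs of diameter at least $2^{-j}$ that do not overlap in time.*

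*Proof.* Enumerate the links with rational vertices. If the lemma fails, then for every $J$ some curve $\gamma_J$ violates it with $\mathcal L$ consisting of the first $J$ links.

For each $j\le J$, cut $\gamma_J$ into consecutive pieces of diameter $2^{-j}$, the last one possibly smaller. There are at most $\Phi_j$ pieces. Let $\varphi_j$ be the function of time that starts from 0 and grows linearly by 1 on each piece. Use $\sum_{j\le J}2^{-j}\varphi_j/\Phi_j$ as the new time, and extend the curve by a constant to $[0,1]$.

A time interval shorter than $2^{-j}/\Phi_j$ now meets at most two pieces of level $j$. So its image has diameter at most $2^{1-j}$ whenever $J\ge j$. The curves $\gamma_J$ are therefore equicontinuous, and a subsequence converges uniformly to a nonconstant curve. By Lemma 3, all its late members pass one fixed rational link. This is a contradiction. $\square$

Different parts of a spiral path may share bonds, so crookedness does not at once give the disjointness that BK requires. Call two paths *separated* if no cell used by one equals or touches a cell used by the other. Separated paths depend on disjoint sets of variables.

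Call a path *taut* if no path with fewer steps joins its ends using only its nodes. Any path can be replaced by a taut one with the same ends that uses only its nodes, and hence only its cells. A taut path repeats no node. By (S), a later step of a taut path never crosses an earlier one from right to left.

**Lemma 5.** *Let $h,\ell$ be positive integers. Suppose that a taut path makes $4^{40\ell}$ crossings, non-overlapping in time and all in the same direction, of a strip of width $2h$ bounded by sides of cells. Then it has $\ell$ pairwise separated subpaths, each with its ends at distance at least $h$.*

*Proof.* Trim the crossings so that only their ends lie on the boundary of the strip. They are disjoint in time, so they have no common nodes. By tautness, all intersections of two given crossings have the same sign. The signed number of intersections is $0$ or $\pm1$, according to the order of the ends. So any two crossings meet at most once.

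Divide the strip into two strips of width $h$. Each crossing contains a crossing of the first half followed by a crossing of the second. For any pair, these parts are disjoint in at least one half. By Ramsey's theorem, one of the halves has $40\ell$ pairwise disjoint crossings. They are linearly ordered along the strip. Keep every fortieth.

Suppose two of those kept used cells of the same $2\times2$ block. A segment joining them inside the block and the half-strip would meet the 39 or more crossings between them. Each of these would have its own node in the block. This is impossible, since the block has 24 nodes. $\square$

We can now write the recursive relation. From here on, $n$ and $h$ are powers of two, at least 4. An *$n$-path* is a path whose ends are at distance at least $n$. We often use the following observation.

($*$) If a path goes from a node $p$ to distance at least $n$, then its part up to the first node at such a distance is an $n$-path in $z+\Lambda_n$, where $z\in n\mathbb Z^2$ is nearest to $p$.

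Let $M_n$ be the largest number of pairwise separated $n$-paths in $\Lambda_n$. Let $M_n(z)$ be the same number for $z+\Lambda_n$, and put $D_n=\{M_n\ge1\}$. Let $N_n(L)$ be the largest number of pairwise separated paths in $\Lambda_n$ that pass $nL$.

**Lemma 6.** *For every $\eta\in(0,1)$ there are a finite set $\mathcal L$ of links and $n_0$ such that, for $n\ge n_0$ and all $u,r$,*
$$
M_n\le\sum_{L\in\mathcal L}N_n(L)+Y_n,\qquad \mathbb E_uY_n\le\eta\max_{h<n}\mathbb E_uM_h,\tag{5}
$$
*where $Y_n\ge0$ is an increasing function of the configuration.*

*Proof.* Put $\psi_j=\lceil4^6\,8^j/\eta\rceil$, and apply Lemma 4 with $\Phi_j=2^{j+7}4^{40\psi_j}$. Let $n\ge2^{J+5}$ and $h_j=2^{-j-3}n$.

Take $M_n$ separated $n$-paths in $\Lambda_n$ and make them taut. At most $\sum_LN_n(L)$ of them pass some $nL$ with $L\in\mathcal L$. To each of the others Lemma 4 assigns a $j\le J$ for which it has $\Phi_j$ non-overlapping subarcs of diameter at least $8h_j$.

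Such a subarc has extent greater than $3h_j$ in one coordinate. So it crosses a horizontal or vertical strip bounded by the levels $kh_j+\frac12$ and $(k+2)h_j+\frac12$, for some integer $k$. There are at most $2^{j+7}$ choices of strip and direction, so one choice occurs $4^{40\psi_j}$ times.

By Lemma 5 and ($*$), the path contains $\psi_j$ separated $h_j$-paths. Each lies in a box $z+\Lambda_{h_j}$ with $z\in Z_j=h_j\mathbb Z^2\cap\Lambda_n$. Pieces taken from different paths are separated as well. This proves the first inequality with
$$
Y_n=\sum_{j\le J}\frac1{\psi_j}\sum_{z\in Z_j}M_{h_j}(z).
$$
The second follows from $|Z_j|\le4^{j+6}$. $\square$

Let $u\le u_c$. By BK and (4), $\mathbb E_uN_n(L)\le1/\delta_L$ for large $n$. Taking $\eta=\frac12$ in (5) gives
$$
\mathbb E_uM_n\le C+\tfrac12\max_{h<n}\mathbb E_uM_h
$$
for large $n$. On the finitely many smaller scales, $M_n$ is at most the number of cells meeting $\Lambda_n$. By induction there is $C_*\ge1$ such that
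$$
\mathbb E_uM_n\le C_*\qquad\text{for all } n \text{ and all } u\le u_c.\tag{6}
$$

We also need the usual finite-size criterion: there is $c_0\in(0,1)$ such that
$$
\mathbb P_u(D_n)<c_0\quad\Longrightarrow\quad\pi_u(R)\le Ce^{-cR/n}\ \text{ for all }R.\tag{7}
$$
Indeed, by ($*$) a path reaching distance $R$ gives a self-avoiding walk on $n\mathbb Z^2$, with diagonal moves allowed, along which all translates of $D_n$ occur. This walk has a fixed starting point and $k\ge cR/n-C$ sites. There are at most $8^k$ walks with $k$ sites. Each contains at least $k/121$ sites at mutual sup-distance at least $6n$, where the events are independent. So it suffices to take $8c_0^{1/121}<1/e$.

The hypothesis of (7) is an open condition in $u$, and $u_c<1$. Therefore
$$
\mathbb P_{u_c}(D_n)\ge c_0\qquad\text{for all }n.\tag{8}
$$

**Lemma 7.** *There are $c_1>0$, $n_1$ and a finite set $\mathcal L$ of links such that the following holds for $u\le u_c$. For all $n$,*
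$$
\mathbb P_u(D_n)\le1-c_1.\tag{9}
$$
*If $n\ge n_1$ and $\mathbb P_u(D_n)\ge c_0/2$, then $\mathbb P_u(G_n(L))\ge c_1$ for some $L\in\mathcal L$.*

*Proof.* Apply Lemma 6 again, now with $\eta=c_0/(4C_*)$. For large $n$, (5) and (6) give
$$
D_n\subset\{Y_n\ge1\}\cup\bigcup_{L\in\mathcal L}G_n(L),\qquad \mathbb P_u(Y_n\ge1)\le c_0/4 .
$$
A union bound gives the second assertion. All events on the right of the inclusion are increasing. So Harris' inequality and (4) show that none of them occurs with probability at least $\frac34\prod_L\delta_L$. This is (9) for large $n$. For bounded $n$, (9) holds because $u_c$ is bounded away from 1. $\square$

*Proof of Theorem 2.* Choose $n$ with $\kappa t<n\le2\kappa t$, where $\kappa>0$ is small and depends only on $Q$. By (8) and Lemma 7, some $L\in\mathcal L$ has $\mathbb P_{u_c}(G_n(L))\ge c_1$.

Join the midpoints of the entrance and exit of $tQ$ by a segment, and prolong it by its own length at both ends. Follow it within distance $2m$ by a walk in the lattice $m\mathbb Z^2$ of Lemma 2. The number $k$ of sites of this walk is bounded in terms of $Q$. By Harris' inequality, all the events $O+z$ along the walk occur with probability at least $c_1^{4k}$.

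For small $\kappa$, the resulting path stays between the lines of the two lateral sides of $tQ$. It starts before the entrance and ends beyond the exit. So it passes $tQ$.

Conversely, by ($*$) a passage of $tQ$ implies that one of a bounded number of translates of $D_n$ occurs. By (9) and Harris' inequality, all of these fail with probability bounded below. $\square$

Let us now pass to the critical exponents. The deduction uses exploration methods familiar from ordinary percolation [16–18].

*Proof of Theorem 3.* A square of side $R+2$ is passed at $u_c$ with probability at least $c$, and the passage starts in one of $O(R)$ steps. This gives the lower bound in (1).

Suppose next that $\mathbb P_u(D_n)\le1-c_1/2$ for all $n\le R$. Consider a path joining the cell of a site $v$ to distance $R$, in either direction. For each $n=4^k\le R/20$, it contains by ($*$) an $n$-path in one of a bounded number of boxes $z+\Lambda_n$ inside the annulus $7n\le\|w-v\|_\infty\le13n$. By Harris' inequality, each annulus has no such $n$-path with probability at least $c$. The annuli are independent. Hence, for some $\alpha\in(0,1)$,
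$$
\mathbb P_u(\text{a path joins the cell of } v\text{ to distance }R,\text{ in either direction})\le CR^{-\alpha}.\tag{10}
$$
By (9) this holds for all $R$ when $u\le u_c$, which completes (1).

The event $D_n$ can be decided as follows. Choose an integer $k$ uniformly in $[0,n/2)$, and draw the horizontal and vertical lines at the levels $k+\frac12+\frac n2\mathbb Z$. Every $n$-path has a node on these lines. Explore all paths in $\Lambda_n$ forward and backward from the nodes on the lines.

For $u\le u_c$, (10) shows that a variable at distance $d$ from the lines is examined with probability at most $C(1+d)^{-\alpha}$. Averaging over $k$, each variable is examined with probability at most $Cn^{-\alpha}$.

The OSSS inequality [16] states that the variance of an indicator is at most $\sum_e\delta_eI_e$. Here $\delta_e$ is the probability that the variable $e$ is examined, and $I_e$ is the probability that resampling $e$ changes the indicator. Now $I_e$ is at most twice the probability that $e$ is present and pivotal. If a permit is present and pivotal, so is its bond (or site), and a bond or site has at most four permits. With Russo's formula we obtain, for $F(u)=\mathbb P_u(D_n)$,
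$$
F'(u)\ge c\,n^\alpha F(u)\,(1-F(u))\qquad(0<u\le u_c).
$$
Integrating and using (9) gives $F(u)\le C\exp[-cn^\alpha(u_c-u)]$. This is less than $c_0$ for some $n\le C(u_c-u)^{-1/\alpha}$. So (7) yields exponential decay for every $u<u_c$, and the upper bound in (2).

At $u_c$ the exploration examines at most $Cn^{2-\alpha}$ variables on average. Following [18], compare the laws of its record at $u_c$ and at a nearby $u$. By the chain rule, the relative entropy of the first with respect to the second is at most $Cn^{2-\alpha}(u-u_c)^2$. Pinsker's inequality gives
$$
|\mathbb P_u(D_n)-\mathbb P_{u_c}(D_n)|\le C\,|u-u_c|\,n^{1-\alpha/2}.
$$
Let $n(u)$ be the largest $n$ for which the right side is at most $\frac12\min(c_0,c_1)$. It is of order $|u-u_c|^{-2/(2-\alpha)}$.

For $u$ slightly above $u_c$, (10) applies with $R=n(u)$. Thus $\theta(u)\le Cn(u)^{-\alpha}$, which proves (3).

For $u$ slightly below $u_c$, take $n=n(u)$. By (8) and Lemma 7, some $L\in\mathcal L$ has $\mathbb P_u(G_n(L))\ge c_1$. Apply Lemma 2 to a straight walk of $k$ steps, and sum over the $O(n^2)$ possible starting nodes. This gives
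$$
\pi_u(km-2Kn)\ge c\,n^{-2}c_1^{4(k+1)} .
$$
Letting $k\to\infty$ gives $\xi(u)\ge cn$, the lower bound in (2). $\square$

All these estimates are uniform in $r$, so they cover weak gyrotropy as well. In that case Theorem 1 shows that the shift of the bond threshold, anticipated in [1], is exactly of order $1-r$.

The proofs of Theorems 2 and 3 also apply to bond percolation on the directed Manhattan and L lattices, studied numerically in [19]. Keep only the nodes of their directed bonds and permit all turns, so that (S) remains true. These lattices are invariant under translations by $2\mathbb Z^2$ and under a quarter turn about the centre of a face. In Lemma 2 it is therefore enough to take $m$ even and $x$ in the appropriate coset of $2\mathbb Z^2$. One defines $\pi_u$ as the maximum over starting nodes. At $u=1$ both lattices have an eastward path within bounded distance of the real axis, which again gives $u_c<1$.

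Finally, we note what is not obtained. Lemma 4 rests on compactness, so the argument gives no numerical value of $\alpha$ or of the width of the scaling region. The existence and values of the exponents remain open, as does the question whether they differ from those of ordinary percolation.

**References**

[1] S. N. Dorogovtsev, *Gyrotropic Percolation*, arXiv:cond-mat/9712042 (translation of a paper of 1986).

[2] P. Ray and I. Bose, J. Phys. A **21**, 555 (1988).

[3] S. B. Santra and I. Bose, J. Phys. A **24**, 2367 (1991); **25**, 1105 (1992). The values are those quoted in S. B. Santra, arXiv:cond-mat/0306263.

[4] L. Russo, Z. Wahrsch. Verw. Gebiete **43**, 39 (1978); P. D. Seymour and D. J. A. Welsh, Ann. Discrete Math. **3**, 227 (1978).

[5] L. Köhler-Schindler and V. Tassion, arXiv:2011.04618.

[6] C. M. Newman, V. Tassion and W. Wu, arXiv:1512.09107; D. Basu and A. Sapozhnikov, arXiv:1512.05178.

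[7] H. Duminil-Copin, V. Tassion and A. Teixeira, arXiv:1610.10018.

[8] G. Kozma and S. Nitzan, arXiv:2401.12397; OpenAI, *No percolation at criticality on quasi-transitive graphs*, preprint (2026); Y. Feng, arXiv:2612.24674, and references therein.

[9] B. Bollobás and O. Riordan, Probab. Theory Relat. Fields **136**, 417 (2006).

[10] M. Aizenman and A. Burchard, Duke Math. J. **99**, 419 (1999).

[11] G. Grimmett, *Percolation*, 2nd ed. (Springer, 1999).

[12] T. M. Liggett, R. H. Schonmann and A. M. Stacey, Ann. Probab. **25**, 71 (1997).

[13] C. McDiarmid, Adv. Appl. Probab. **13**, 40 (1981); J. C. Wierman, in *Disorder in Physical Systems* (Oxford University Press, 1990).

[14] M. Aizenman and G. Grimmett, J. Stat. Phys. **63**, 817 (1991); D. Coupier, B. Henry, B. Jahnel and J. Köppl, arXiv:2412.20781; A. Bou-Rabee and Y. Peres, arXiv:2608.23545.

[15] G. Czédli, Acta Sci. Math. (Szeged) **85**, 337 (2019).

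[16] R. O'Donnell, M. Saks, O. Schramm and R. A. Servedio, Proc. 46th IEEE FOCS, 31 (2005).

[17] H. Duminil-Copin, A. Raoufi and V. Tassion, Ann. of Math. **189**, 75 (2019).

[18] V. Dewan and S. Muirhead, Probab. Theory Relat. Fields **185**, 41 (2023).

[19] M. E. J. Newman, P. Grassberger and R. M. Ziff, arXiv:2607.24975.
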